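\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainintro}{Theorem \ref{thm:two}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\I}{\mathscr I}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of the density of just-likely intersections for families of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V,W$ be subvarieties of a product of modular curves over a finite field, a number field or a ring of integers. Asvin G.\ proved that isogenous pairs are Zariski dense in $V\times W$ when the co-ordinate projections are large enough and supersingularity does not obstruct. We give a shorter proof. By Rado's transversal theorem, the dimension hypothesis assigns an independent variable to each isogeny condition, and the conditions can then be solved one at a time on curves. Over a field, which may now be arbitrary, the argument is elementary and includes the case of curves. Over a ring of integers it ends with one application of Charles's theorem on a pair of elliptic curves.
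\end{abstract}

\section{Introduction}

Chai and Oort \cite[Proposition 7.3]{CO} showed that two non-isotrivial families of elliptic curves over a curve over a finite field have isogenous fibers at infinitely many points. Charles \cite{Ch} proved the analogue for the reductions of two elliptic curves over a number field. Both proofs compare local and global intersection numbers with a sequence of Hecke correspondences.

These results are instances of \emph{just-likely intersections}. A conjecture of Shou-Wu Zhang's AIM group, recorded in \cite[Conjecture 1]{G}, predicts that isogenous pairs are dense in $V\times W$ for generically ordinary subvarieties $V,W$ of complementary dimension in a simple Shimura variety. For results over $\mathbb C$ see \cite{TT,ES}, and for Hilbert modular surfaces in characteristic $p$ see \cite{GHS}. Our subject is the version for $Y(1)^n$, which is the main theorem of Asvin G.\ \cite[Theorem 8]{G}. Let $\pr_I$ be the projection of $Y(1)^n$ to the factors in $I\subset\{1,\dots,n\}$.

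\begin{mainintro}
Let $S$ be the spectrum of a field or of the ring of integers of a number field. Let $V,W\subset Y(1)^n_S$ be varieties with geometrically integral generic fibers, and assume
\[\dim \pr_I(V)+\dim \pr_I(W)\geq |I|+\dim S\qquad\text{for all } I.\]
Over a field of positive characteristic, assume also that no $\pr_i(V)$ or $\pr_i(W)$ is a supersingular point. Then the closed points $(v,w)$ with $v_i$ isogenous to $w_i$ for every $i$ are dense in $V\times_S W$.
\end{mainintro}

The proof in \cite{G} imposes one isogeny condition to obtain infinitely many divisors, and then shows that almost all of them inherit the hypotheses on every projection. That verification occupies three lemmas and uses the ampleness of Hecke correspondences, with separate cases for the possible dimensions of images and fibers. The base cases are quoted from Chai--Oort and from the work of Green and Oguiso on Noether--Lefschetz loci. Rings of integers require a second induction, based on Charles's theorem.

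We use the dimension hypothesis only once, before the induction begins. Over a field it says exactly that one can pick a co-ordinate from each pair $\{v_i,w_i\}$ so that the $n$ chosen functions are algebraically independent. We solve the first isogeny condition for the first chosen function, treating the others as constants. The others then stay independent automatically, so the three lemmas are no longer needed. The statement about curves which drives this induction takes a paragraph in each characteristic, and we prove it directly.

Apart from textbook facts, the only result we quote is Charles's theorem, and only over rings of integers. It is the special case of Theorem \ref{thm:two} in which $n=1$ and $V,W$ are closures of rational points, and it is also an input to \cite{G}. The examples of unlikely intersections in \cite[Section 2]{G} are independent of the density theorem and are not discussed here.

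\begin{notation}
Throughout, $S=\Spec k$ for a field $k$, or $S=\Spec\mathscr O_k$ for a number field $k$. A \emph{variety} is an integral scheme $Z$ of finite type over $S$ which dominates $S$. (A reducible scheme is treated one component at a time.) Dimensions are absolute, so that
\begin{equation}\label{eq:dim}
\dim Z=\trdeg_k k(Z)+\dim S.
\end{equation}
By the image of a variety we mean the closure of its image.
\end{notation}

\begin{notation}
We identify $Y(1)$ with the affine $j$-line. For $a,b$ in a field, $a\sim b$ means that elliptic curves with $j$-invariants $a,b$ are geometrically isogenous. In characteristic $p$, let $h\in\mathbb F_p[T]$ be the monic polynomial whose simple roots are the finitely many supersingular $j$-invariants. In characteristic $0$ put $h=1$. A function $y$ on a variety is a \emph{supersingular constant} if $h(y)=0$ in the function field.
\end{notation}

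\subsection{Acknowledgements}
The theorem, its reformulation on $V\times W$, and the plan of imposing one isogeny at a time are due to Asvin G.\ \cite{G}. The use of Frobenius in Lemma \ref{lem:curve} comes from \cite{CO}. Counting units modulo $p$-th powers is a familiar device for unit equations; see \cite{Vol}. Approximating a real solution by a rational one is the usual way to prove density of Hodge loci, as in Green's argument \cite[Proposition 17.20]{Voi}; see also \cite{Og,AK,ES}. Lemma \ref{lem:rado} is Rado's theorem \cite{Ra} for algebraic independence, and its proof is the textbook one \cite[Section 11.2]{Ox}. Jeon \cite{Je} has applied the linear version to anomalous subvarieties.

\section{Just-likely intersections in products of modular curves}

We use three standard facts about elliptic curves \cite{KM,La,Si}.
\begin{enumerate}
\item[(E1)] In any field, $a\sim b$ if and only if $\Phi_N(a,b)=0$ for some $N\geq1$, where $\Phi_N$ is the classical modular polynomial, which has integer coefficients. In characteristic $p$ we have $a\sim a^p$.
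\item[(E2)] On the upper half plane $\mathbb H$ we have $j(g\tau)\sim j(\tau)$ for $g\in\GL_2^+(\mathbb Q)$. The map $j:\mathbb H\to\mathbb C$ is surjective, and is unramified over $\mathbb C\setminus\{0,1728\}$.
\item[(E3)] Isogenies preserve supersingularity. Over an algebraically closed field, a curve $E$ which is not supersingular has an infinite isogeny class.
\end{enumerate}
To recall the last point, $\operatorname{End}(E)$ is $\mathbb Z$ or an imaginary quadratic order. So infinitely many primes $\ell$ (all primes, or the inert ones) occur to an even power in the degree of every non-zero endomorphism. Quotients of $E$ by subgroups of two different such orders $\ell,\ell'$ are not isomorphic, as $E$ has no endomorphism of degree $\ell\ell'$.

We begin with a single isogeny condition on a curve. The base field must be arbitrary, because we shall apply the result to generic fibers.

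\begin{lemma}\label{lem:curve}
Let $x,y$ be regular functions on an integral curve $C$ over an algebraically closed field $K$. If $x$ is not constant and $y$ is not a supersingular constant, then $x(P)\sim y(P)$ for some $P\in C(K)$.
\end{lemma}

\begin{proof}
If $y$ is constant, this follows from (E3), since $x$ omits only finitely many values. So let $y$ be non-constant, and shrink $C$ to be smooth and affine.

\emph{Characteristic $p$.} Put $F=K(C)$. As $x$ is not constant, $x=x_0^{p^e}$ for some $e\geq0$ and $x_0\in F\setminus F^p$. The function $x_0$ is regular and $x_0(P)\sim x(P)$ everywhere, so we may assume $x\notin F^p$. It suffices to show that one of the functions
\[u_m=x-y^{p^m},\qquad m\geq1,\]
has a zero on $C$. Suppose that they are all units. The group $\mathscr O(C)^\times/K^\times$ is finitely generated, since it embeds in the group of divisors supported on the finitely many points at infinity. Every constant is a $p$-th power, so there are only finitely many units modulo $p$-th powers. Hence $u_m=v^pu_l$ for some $l\neq m$ and some unit $v$, that is,
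\[(1-v^p)\,x=y^{p^m}-v^py^{p^l}.\]
Both $1-v^p$ and the right side lie in the field $F^p$, and $x$ does not. Thus $v^p=1$ and $y^{p^m}=y^{p^l}$, which is impossible for non-constant $y$.

\emph{Characteristic $0$.} We want a zero of some $\Phi_N(x,y)$. Its existence is unaffected by extension of the algebraically closed base field, and $C,x,y$ are defined over a countable such field. We may therefore take $K=\mathbb C$. On a small disc $D\subset C(\mathbb C)$ with center $0$, write $x=j\circ\tau$ and $y=j\circ\sigma$ with $\tau,\sigma:D\to\mathbb H$ holomorphic. Choose $g\in\GL_2^+(\mathbb R)$ with $g\sigma(0)=\tau(0)$. We can arrange that $g\sigma\not\equiv\tau$: otherwise compose $g$ with a non-trivial rotation of $\mathbb H$ about $\tau(0)$, and use that $\tau$ is not constant. Now $\tau-g\sigma$ has an isolated zero. By Hurwitz's theorem, $\tau-g'\sigma$ has a zero $P\in D$ for every $g'$ close enough to $g$. Taking $g'\in\GL_2^+(\mathbb Q)$ gives $x(P)\sim y(P)$ by (E2).
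\end{proof}

The arithmetic counterpart is the following result.

\begin{theorem}[Charles {\cite[Theorem 1.1]{Ch}}]\label{thm:charles}
Two elliptic curves over a number field $L$ have geometrically isogenous reductions at infinitely many primes of $L$.
\end{theorem}

Now let $Y$ be a variety over $S$ with regular functions $t_1,s_1,\dots,t_n,s_n$, for example a subvariety of $Y(1)^{2n}_S$ with its co-ordinates. Put
\[\pi_I=(t_i,s_i)_{i\in I}:Y\to Y(1)_S^{2|I|},\qquad
\I(Y)=\{P\in Y: t_i(P)\sim s_i(P)\text{ for all }i\}.\]

\begin{theorem}\label{thm:main}
Assume that $\dim\pi_I(Y)\geq|I|$ for all $I\subset\{1,\dots,n\}$, and that no $t_i$ or $s_i$ is a supersingular constant. Then every non-empty open subset of $Y$ contains a closed point lying in $\I(Y)$.
\end{theorem}

The second assumption is vacuous when $k$ has characteristic $0$, in particular over $\mathscr O_k$. We postpone the proof to Section \ref{sec:proof} and first deduce the two forms of the density theorem given in \cite{G}.

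\begin{theorem}\label{thm:two}
Let $V,W\subset Y(1)^n_S$ be varieties with geometrically integral generic fibers, and assume
\[\dim \pr_I(V)+\dim \pr_I(W)\geq |I|+\dim S\qquad\text{for all } I.\]
Over a field of positive characteristic, assume also that no $\pr_i(V)$ or $\pr_i(W)$ is a supersingular point. Then the closed points $(v,w)$ with $v_i\sim w_i$ for every $i$ are dense in $V\times_S W$.
\end{theorem}

\begin{proof}
The scheme $Y=V\times_SW$ is flat over $S$ with integral generic fiber, so it is a variety. Let $t_i$ and $s_i$ be the co-ordinates of $V$ and $W$. By \eqref{eq:dim},
\[\dim\pi_I(Y)=\dim\pr_I(V)+\dim\pr_I(W)-\dim S\geq|I|,\]
and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
Over $\mathbb F_q$, the hypothesis printed in \cite[Theorem 8]{G} is that the points isogenous to a point of $\pr_i(W)$ are dense in $\pr_i(V)$ for each $i$. Together with the inequality for $I=\{i\}$, this prevents any $\pr_i(W)$ from being a supersingular point. The hypothesis has to be read symmetrically in $V$ and $W$. Indeed, suppose that some $\pr_i(V)$ is a supersingular point while no $\pr_j(W)$ is. Every point of $W$ isogenous to a point of $V$, even after permuting factors, then has a supersingular co-ordinate, and such points are not dense in $W$. So our formulation omits no case in which the printed statement holds.
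\end{remark}

The second form is \cite[Theorem 7]{G}. It allows $\pi_i(Y)$ to be a point, and it is stated on $X(1)=\mathbb P^1$, where the cusp is isogenous only to itself.

\begin{corollary}
Let $Y\subset X(1)^{2n}_S$ be a variety. Assume that isogenous pairs are dense in each $\pi_i(Y)$, and that $\dim\pi_I(Y)\geq|I|$ whenever $|I|\geq2$. Then $\I(Y)$ is dense in $Y$.
\end{corollary}

\begin{proof}
Forget the indices $i$ for which $t_i\sim s_i$ at every point of $Y$. By the first assumption, these include all $i$ for which $\pi_i(Y)$ is a point or one of $t_i,s_i$ is identically the cusp. They also include all $i$ for which $t_i$ or $s_i$ is a supersingular constant, since then $\pi_i(Y)$ has only finitely many isogenous pairs and must be a point. Remove the poles of the remaining functions and apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of the density theorem}\label{sec:proof}

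There are two steps. We first choose an independent variable for each isogeny condition, and then solve for these variables in turn.

For a finite subset $B$ of an extension field of $k$, put $r(B)=\trdeg_k k(B)$. The transcendence degree of $B$ over $k(B')$ is at most its transcendence degree over $k(B\cap B')$, so
\begin{equation}\label{eq:submod}
r(B)+r(B')\geq r(B\cup B')+r(B\cap B').
\end{equation}

\begin{lemma}[Rado]\label{lem:rado}
Let $A_1,\dots,A_n$ be finite subsets of an extension field of $k$, and write $A_I=\bigcup_{i\in I}A_i$. If $r(A_I)\geq|I|$ for all $I$, then there are $x_i\in A_i$ such that $x_1,\dots,x_n$ are algebraically independent over $k$.
\end{lemma}

\begin{proof}
Delete elements from the $A_i$ for as long as the hypothesis remains true. If every $A_i$ is now a singleton, we are done. Otherwise, say $A_1$ contains $a\neq b$. Neither can be deleted, so there are $I,J\subset\{2,\dots,n\}$ for which
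\[B=(A_1\setminus\{a\})\cup A_I,\qquad B'=(A_1\setminus\{b\})\cup A_J\]
satisfy $r(B)\leq|I|$ and $r(B')\leq|J|$. But $B\cup B'=A_{\{1\}\cup I\cup J}$ and $B\cap B'\supset A_{I\cap J}$. Hence \eqref{eq:submod} gives $|I|+|J|\geq 1+|I\cup J|+|I\cap J|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $U$ be an affine variety over a field $k$, with regular functions $x_1,y_1,\dots,x_n,y_n$. Assume that the $x_i$ are algebraically independent over $k$ and that the $y_i$ take no supersingular value. Then some $P\in U(\overline k)$ satisfies $x_i(P)\sim y_i(P)$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being the Nullstellensatz. Extend the $x_i$ to a transcendence basis $x_1,\dots,x_d$ of $k(U)$ consisting of regular functions. The geometric generic fiber of
\[(x_2,\dots,x_d):U\to\mathbb A_k^{d-1}\]
has dimension one over $K=\overline{k(x_2,\dots,x_d)}$. Its co-ordinate ring contains the polynomial ring $K[x_1]$, so $x_1$ is non-constant on some reduced irreducible component $C$. Lemma \ref{lem:curve} gives $Q\in C(K)$ and $N\geq1$ with $\Phi_N(x_1(Q),y_1(Q))=0$.

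Let $U'\subset U$ be the reduced closure of the image of $Q$. It is an affine variety over $k$ on which $\Phi_N(x_1,y_1)$ vanishes, so the first isogeny condition holds at all its points. Since $Q$ lies over the generic point of $\mathbb A_k^{d-1}$, the functions $x_2,\dots,x_n$ are still algebraically independent on $U'$. Apply the inductive hypothesis to $U'$ and the remaining $n-1$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $S=\Spec k$]
Let $U\subset Y$ be a non-empty affine open subset. After inverting the non-zero function $\prod_i h(t_i)h(s_i)$, we may assume that no $t_i$ or $s_i$ takes a supersingular value on $U$. The sets $A_i=\{t_i,s_i\}\subset k(Y)$ satisfy $r(A_I)=\dim\pi_I(Y)\geq|I|$. By Lemma \ref{lem:rado}, we can order each pair $(t_i,s_i)$ as $(x_i,y_i)$ so that the $x_i$ are algebraically independent. Lemma \ref{lem:solve} now gives a closed point of $U$ in $\I(Y)$.
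\end{proof}

Over a ring of integers the generic fiber may be short of one variable. The choice of a prime takes its place.

\begin{proof}[Proof of Theorem \ref{thm:main} for $S=\Spec\mathscr O_k$]
Again let $U\subset Y$ be a non-empty affine open subset and put $A_i=\{t_i,s_i\}$. This time \eqref{eq:dim} gives $r(A_I)\geq|I|-1$. So Lemma \ref{lem:rado} applies to the sets $A_i\cup\{z\}\subset k(Y)(z)$, where $z$ is a new indeterminate. At most one of the chosen elements is $z$. After renumbering, we therefore have algebraically independent $x_i\in A_i$ for $i<n$. Lemma \ref{lem:solve}, applied to the generic fiber $U_k$, gives a number field $L\supset k$ and a point $P\in U(L)$ with
\[t_i(P)\sim s_i(P)\qquad\text{for } i<n.\]

Take elliptic curves $E,E'$ over $L$ with $j$-invariants $t_n(P),s_n(P)$. Choose $M\geq1$ so that $P$ extends to a point of $U(\mathscr O_L[1/M])$ and $E,E'$ have good reduction away from $M$. By Theorem \ref{thm:charles}, their reductions are geometrically isogenous at some prime $\mathfrak p\nmid M$. The reduction of $P$ modulo $\mathfrak p$ is then a closed point of $U$ satisfying the $n$-th isogeny condition. It also satisfies the first $n-1$, because by (E1) these are witnessed at $P$ by polynomial equations with integer coefficients.
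\end{proof}

\end{document}
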